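# Power-law bound on the density oscillations of interacting fermions in a one-dimensional trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground-state density of $N$ spin-1/2 fermions with contact repulsion $U$ in a harmonic trap is studied at fixed $U/\sqrt{N\omega}$. A rigorous bound on its oscillations is derived for every interaction strength. Relative to the mean density, the component with wave vector $q$ is at most $N^{-\kappa q^2/8k_F^2+o(1)}$, where $\kappa$ is given explicitly by the kinetic and interaction energies of the uniform gas. It agrees with the Luttinger parameter to first order at weak coupling and in the limit of infinite coupling. Since $\kappa>1/2$ for all finite $U$, the $4k_F$ Wigner amplitude, previously reported to be a scaling function of $U/\sqrt{N\omega}$, vanishes as a power of $N$. The proof uses a complex displacement of the particles in space and imaginary time.

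---

Atomic Fermi gases can be confined to narrow tubes, with a tunable repulsion between two hyperfine states, and imaged with high spatial resolution [1]. The most direct observable is the density profile. It consists of a smooth cloud, which reflects the equation of state, and of weak oscillations, which are sensitive to long-range correlations.

For a harmonic trap, Söffing, Bortz and Eggert [2] proposed the ansatz

$$
n(x)=n_0(x)-A_1\frac{(-1)^{N/2}}{\pi L_F}\frac{\cos[2k_F(x)x]}{[1-x^2/L_F^2]^{\alpha_1}}-\frac{A_2}{2\pi L_F}\frac{\cos[4k_F(x)x]}{[1-x^2/L_F^2]^{\alpha_2}} . \tag{1}
$$

Here $L_F$ is the radius of the cloud and $k_F(x)x$ is the accumulated Fermi phase. They fitted the amplitudes and exponents to numerical data and reported that these depend only on $U/\sqrt{N\omega}$. The crossover from Friedel ($2k_F$) to Wigner ($4k_F$) oscillations was later also studied with density functional methods [3].

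Luttinger liquid theory suggests a different dependence on $N$. Near a boundary the two oscillations are predicted to decay with exponents $(1+K_c)/2$ and $2K_c$, where $K_c$ is the Luttinger parameter [4]. The theory has been adapted to traps, most completely for bosons [5]. These predictions assume the effective field theory. Proofs of such exponents for spin-1/2 fermions are, to our knowledge, restricted to weakly coupled uniform lattice models [6]. At general coupling, uncertainty inequalities exclude long-range order if a suitable susceptibility is finite [7], but they do not give an explicit exponent.

In this work we prove a power-law bound for the trapped gas at arbitrary coupling, with an explicit exponent and without using bosonization. The bound is strong enough to exclude the scaling of $A_2$. The method carries the complex shift of McBryan and Spencer [8], applied to thermal Hubbard models by Koma and Tasaki [9], over to the translations of a continuum ground state. The shift is implemented by a complex distortion of the coordinates, as in the theory of resonances [10].

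We consider the continuum model of Ref. [2], with trap potential $\omega^2x^2$. Measuring lengths in units of $(N\omega)^{-1/2}$ and energies in units of $N\omega$ gives

$$
H_M=\sum_{j=1}^M\Big(-\partial_j^2+\frac{x_j^2}{N^2}\Big)+g\sum_{i<j}\delta(x_i-x_j),\qquad g=\frac{U}{\sqrt{N\omega}} . \tag{2}
$$

Let $E_M$ be the ground-state energy of $M$ spin-1/2 fermions. The physical Hamiltonian is $H=H_N$, and $n(x)$ is the density of any normalized ground state $\Psi$. We keep $0<g<\infty$ fixed and let $N\to\infty$.

The uniform gas of density $\rho$ has ground-state energy $e(\rho,g)=\rho^3f(g/\rho)$ per length. It is convex in $\rho$ [11], and $f$ is concave and nondecreasing. A kink in $f$ would violate the convexity in $\rho$, so $f$ is continuously differentiable. The interaction and kinetic energy densities are $v=g\,\partial_ge$ and $t=e-v$. The pressure is $p(\nu)=\max_\rho[\nu\rho-e(\rho,g)]$, and the chemical potential $\mu$ of the cloud is defined by

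$$
\int p'(\mu-\xi^2)\,d\xi=1 ,
$$

so that $L_F=N\sqrt\mu$.

Fix a point $x=N\xi$ with $\xi^2<\mu$ such that $p$ is differentiable at $\mu-\xi^2$. By convexity this excludes at most countably many $\xi$, and according to the Bethe ansatz equation of state [12] it excludes none. Set $n_0=p'(\mu-\xi^2)$, $k_F=\pi n_0/2$ and $\gamma=g/n_0$, evaluate $t$ and $v$ at density $n_0$, and define

$$
\kappa=\frac{\pi}{2}\sqrt{\frac{n_0^3}{3t+v}}=\frac{\pi}{2\sqrt{3f(\gamma)-2\gamma f'(\gamma)}} . \tag{3}
$$

Our main result is the following.

*For all $\varepsilon,Y>0$ there are $\delta,C>0$ such that, for all sufficiently large $N$, the density extends analytically to the rectangle $|x-N\xi|<\delta N$, $|y|<Y\ln N$, where*

$$
|n(x+iy)|\le C\exp\Big[(1+\varepsilon)\frac{2k_F^2\,y^2}{\kappa\ln N}\Big]. \tag{4}
$$

*Consequently, for any window width $\ln N\le d\le N/\ln N$, the local Fourier amplitude*

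$$
\hat n(q)=\int\frac{dx}{\sqrt{2\pi}\,d}\,e^{-x^2/2d^2-iqx}\,n(N\xi+x)
$$

*satisfies, uniformly for $q$ in bounded sets,*

$$
|\hat n(q)|\le N^{-\frac{\kappa}{2}\left(q/2k_F\right)^2+o(1)} . \tag{5}
$$

*Moreover $1/2<\kappa\le1$.*

For $d\ll\sqrt N$, the last term of Eq. (1) corresponds to $|\hat n(4k_F)|\simeq A_2/(4\pi L_F[1-\xi^2/\mu]^{\alpha_2})$. The Wigner amplitude measured in this way therefore obeys

$$
A_2\le N^{1-2\kappa+o(1)}\longrightarrow 0\qquad\text{for every finite } U/\sqrt{N\omega}. \tag{6}
$$

Before the derivation, we examine the exponent, starting from the free limits. At $g=0$ one has $f=\pi^2/12$. Concavity gives $f-\gamma f'\ge f(0)$, hence $3f-2\gamma f'\ge\pi^2/4$ and $\kappa\le1$.

At $g=\infty$ the density is that of $N$ spinless fermions, so $f=\pi^2/3$ and $\kappa=1/2$. The free-fermion formula [2] then gives $A_2=1$, which shows that the exponent in Eq. (6) is exact in this limit.

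For large $\gamma$, Agerskov, Reuvers and Solovej proved [13]

$$
f(\gamma)=\frac{\pi^2}{3}\Big(1-\frac{8\ln2}{\gamma}+O(\gamma^{-6/5})\Big).
$$

This is their Eq. (2.8) with scattering lengths $a_e=-4/g$ and $a_o=0$. Since $f$ is nondecreasing, $f<\pi^2/3$ for all finite $\gamma$. Thus $3f-2\gamma f'<\pi^2$, which proves $\kappa>1/2$.

The Luttinger parameter is $K_c=\pi(n_0/2\partial_\rho^2e)^{1/2}$. Inserting $e=\rho^3f(g/\rho)$ gives

$$
\kappa^{-2}-K_c^{-2}=-\frac{2}{\pi^2}\gamma^2f''(\gamma)\ge0 . \tag{7}
$$

With the Bethe ansatz expansions of $f$ [12], both $\kappa$ and $K_c$ equal $1-\gamma/2\pi^2+O(\gamma^2)$ at weak coupling. At strong coupling $\kappa\simeq\frac12+\frac{10\ln2}{3\gamma}$, while $K_c\simeq\frac12+\frac{4\ln2}{\gamma}$. This comparison is not used below.

The proof has three steps. We first determine the cloud and the energy needed to add a particle. We then bound the local energy densities of an arbitrary state by its excitation energy. Finally we displace the particles into the complex plane.

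For a wave function $\Phi$ and a weight $w(x)$ we write

$$
T[w]=\sum_j\int w(x_j)|\partial_j\Phi|^2,\qquad
\mathcal N[w]=\sum_j\int w(x_j)|\Phi|^2,
$$
$$
V[w]=g\sum_{i<j}\int w(x_j)\,\delta(x_i-x_j)|\Phi|^2,\qquad D=\langle\Phi,(H-E_N)\Phi\rangle ,
$$

with spin sums understood. An interval in the argument stands for its indicator function.

Let $E^\ell_m(\alpha,\beta)$ be the lowest energy of $m$ particles in a hard-wall box of length $\ell$, with kinetic and interaction terms multiplied by $1-\alpha$ and $1-\beta$. Put $P_\ell(\nu;\alpha,\beta)=\max_m[\nu m-E_m^\ell(\alpha,\beta)]\ge0$. The arguments $\alpha,\beta$ are omitted when they vanish. Placing boxes side by side shows that $P_\ell$ is superadditive in $\ell$. Hence $P_\ell/\ell$ converges to its supremum, which is the pressure [11]

$$
p(\nu;\alpha,\beta)=\max_\rho\Big[\nu\rho-(1-\alpha)\,e\Big(\rho,\,g\frac{1-\beta}{1-\alpha}\Big)\Big].
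$$

At $(\mu-\xi^2;0,0)$ the maximizer $n_0$ is unique, so

$$
\partial_\nu p=n_0,\qquad \partial_\alpha p=t,\qquad \partial_\beta p=v . \tag{8}
$$

We also need the standard many-body localization formula [14]. Let $\chi_b$ be real Lipschitz functions with $\sum_b\chi_b^2=1$. For each assignment $S$ of the particles to the labels $b$, put $\Phi_S=\Phi\prod_j\chi_{S(j)}(x_j)$. Then

$$
\sum_S\|\Phi_S\|^2=\|\Phi\|^2,\qquad
\sum_S\langle\Phi_S,H_M\Phi_S\rangle=\langle\Phi,H_M\Phi\rangle+\mathcal N\Big[\sum_b\chi_b'^2\Big]. \tag{9}
$$

Each $\Phi_S$ is antisymmetric within each group of particles, and dropping the repulsion between groups lowers its energy. We use sine and cosine ramps of length $\sqrt\ell$, on which $\sum_b\chi_b'^2=\pi^2/4\ell$.

We begin with the cloud, following the usual argument of Thomas-Fermi theory [15]. Let $\Omega(\nu)=\int p(\nu-z^2)\,dz$. This function is continuously differentiable, and $\Omega'$ is strictly increasing for $\nu>0$. Suppose $M/N\to\zeta>0$ and define $\mu_\zeta$ by $\Omega'(\mu_\zeta)=\zeta$, so that $\mu_1=\mu$.

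For an upper bound, tile the line with hard-wall boxes of length $\ell$. Fill each with the maximizer of $P_\ell$ at the local chemical potential $\mu'-x^2/N^2$, where $\mu'>\mu_\zeta$. As $N\to\infty$ and then $\ell\to\infty$, the particle number divided by $N$ tends to $\Omega'(\mu')>\zeta$, and the energy divided by $N$ tends to $\mu'\Omega'(\mu')-\Omega(\mu')$. Since $E_M$ increases with $M$, letting $\mu'\downarrow\mu_\zeta$ gives

$$
E_M/N\le\mu_\zeta\zeta-\Omega(\mu_\zeta)+o(1).
$$

For a lower bound, add a potential $\theta\varphi(x/N)$, with $\varphi$ Lipschitz and compactly supported. Apply Eq. (9) to intervals of length $\ell+\sqrt\ell$ spaced by $\ell$, and use $P_{\ell'}\le\ell'p$ in each. In the same limits, a ground state of $H_M$ satisfies

$$
\frac{E_M+\theta\,\mathcal N[\varphi(\cdot/N)]}{N}\ge\mu_\zeta\zeta-\int p\big(\mu_\zeta-z^2-\theta\varphi(z)\big)\,dz-o(1).
$$

Subtracting the upper bound and letting $\theta\to0$ from both sides yields the local density approximation,

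$$
\frac1N\,\mathcal N[\varphi(\cdot/N)]\to\int\varphi(z)\,p'(\mu_\zeta-z^2)\,dz . \tag{10}
$$

Equation (10) controls the cost of changing the particle number. For every $\eta>0$ and large $N$,

$$
E_M\ge E_N+\mu(M-N)-\eta|M-N|,\qquad 0\le M\le N+\sqrt N . \tag{11}
$$

To prove this, first take $M\le N$. By passing to subsequences we may assume $M/N\to\zeta\le1$. By Eq. (10), or trivially if $\zeta=0$, the region $\mu<x^2/N^2<\mu+\eta/2$ holds $o(N)$ particles on average. It therefore contains an interval of fixed length $3\ell$ holding $o(1)$ particles.

Multiply the ground state by $\prod_j\chi(x_j)$, where $0\le\chi\le1$ vanishes on the middle third of this interval and equals one outside the interval. The norm tends to one, and the energy exceeds $E_M$ by at most $(1+o(1))\mathcal N[\chi'^2]=o(1)$. An extra particle placed in the middle third costs at most $\mu+\eta/2+\pi^2/\ell^2$. For large $\ell$ this gives $E_{M+1}-E_M\le\mu+\eta$.

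Next take $N\le M\le N+\sqrt N$, and let $\Phi$ be a ground state of $H_{M+1}$. Choose $\chi(x)=\varphi(x/N)$, nonzero and supported in $\mu-\eta/2<x^2/N^2<\mu$. The eigenvalue equation gives

$$
\langle\chi(x_1)\Phi,(H_{M+1}-E_{M+1})\chi(x_1)\Phi\rangle=\int\chi'(x_1)^2|\Phi|^2 .
$$

On states antisymmetric in the other $M$ particles, $H_{M+1}\ge E_M+x_1^2/N^2$. Hence

$$
(E_M-E_{M+1}+\mu-\eta/2)\,\mathcal N[\chi^2]\le\mathcal N[\chi'^2]=O(1/N).
$$

Because $e\le\pi^2\rho^3/3$, we have $p'(\nu)>0$ for $\nu>0$, so $\mathcal N[\chi^2]$ is of order $N$ by Eq. (10). Thus $E_{M+1}-E_M\ge\mu-\eta$. Summing the increments proves Eq. (11).

We can now bound the local energy densities of an arbitrary normalized $N$-particle state $\Phi$. Let $I_z$ be the interval of length $\ell\ge16$ centered at $z$, and let $I_z'$ be $I_z$ extended by $\sqrt\ell$ on each side. Denote the minimum and maximum of $x^2/N^2$ on $I_z'$ by $X_-$ and $X_+$. We use Eq. (9) with two functions: an inner one, equal to one on $I_z$ and supported in $I_z'$, and its complement. Consider an assignment with $k$ inner particles.

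The $N-k$ outer particles avoid $I_z$. Inserting the $m$-particle box ground state into $I_z$ therefore produces a trial state for $E_{N-k+m}$. By Eq. (11), the outer energy per unit norm is at least

$$
E_{N-k+m}-E^\ell_m-mX_+\ \ge\ E_N-(\mu+\eta)k+P_\ell(\mu-\eta-X_+).
$$

Here $m$ is chosen as the maximizer of $P_\ell$, which is bounded independently of $N$.

Let $\alpha,\beta\in[0,\tfrac12]$ and $\sigma\ge0$. By the definition of $P$, the inner energy per unit norm is at least

$$
\alpha T_{\rm in}+\beta V_{\rm in}+(\mu+\eta+\sigma)k-(\ell+2\sqrt\ell)\,p(\mu+\eta+\sigma-X_-;\alpha,\beta),
$$

where $T_{\rm in}$ and $V_{\rm in}$ are the kinetic and interaction energies of the inner group. Summed over assignments, $T_{\rm in}$, $V_{\rm in}$ and $k$ dominate $T[I_z]$, $V[I_z]$ and $\mathcal N[I_z]$, since the inner function equals one on $I_z$. Adding the two bounds gives

$$
\begin{aligned}
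\alpha T[I_z]+\beta V[I_z]+\sigma\mathcal N[I_z]\le{}& D+\frac{\pi^2}{4\ell}\mathcal N[I_z']-P_\ell(\mu-\eta-X_+)\\
&+(\ell+2\sqrt\ell)\,p(\mu+\eta+\sigma-X_-;\alpha,\beta).
\end{aligned} \tag{12}
$$

To remove the term $\mathcal N[I_z']$, set $\alpha=\beta=0$, $\sigma=1$, $\eta\le1$, and take the supremum over all $z$. The interval $I_z'$ is covered by three intervals of length $\ell$, and $3\pi^2/4\ell<1/2$. Hence $\sup_z\mathcal N[I_z]\le2D+6\ell\,p(\mu+2)$. The second term on the right of Eq. (12) is therefore at most $D+C_0$, with $C_0$ independent of $\ell$.

Now restrict to $|z-N\xi|\le2\delta N$, and set one of $\alpha,\beta,\sigma$ equal to $\theta$ and the others to zero. Given $\varepsilon>0$, choose first $\theta$ small, then $\ell$ large, and then $\eta$ and $\delta$ small. By Eq. (8), for large $N$,

$$
T[I_z]\le(t+\varepsilon)\ell+\frac{2D}{\theta},\quad
V[I_z]\le(v+\varepsilon)\ell+\frac{2D}{\theta},\quad
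\mathcal N[I_z]\le(n_0+\varepsilon)\ell+\frac{2D}{\theta}. \tag{13}
$$

Any weight $w\ge0$ obeys $w\le\ell^{-1}\int dz\,w^*(z)\,1_{I_z}$, where $w^*(z)=\sup_{I_z}w$. If $w$ is supported in $|x-N\xi|\le\frac32\delta N$, then for states of any norm

$$
T[w]\le\big[(t+\varepsilon)\|\Phi\|^2+CD\big]\int w^*(z)\,dz . \tag{14}
$$

The same holds for $V[w]$ and $\mathcal N[w]$, with $v$ and $n_0$ in place of $t$. From here on, constants may depend on $g,\xi,\varepsilon,Y$, but not on $N$.

We turn to the oscillations. Fix $x_0$ with $|x_0-N\xi|\le\delta N$, and put $\Lambda=\ln N$ and $c^2=4(3t+v)/n_0$. For $\varepsilon<1/6$, choose a smooth function $0\le F\le1$ which equals one on $(-\infty,\varepsilon]$, vanishes on $[1-\varepsilon,\infty)$, and has $\int F'^2\le1+3\varepsilon$. For imaginary times $-N/c\le\tau\le1$, define the displacement field

$$
u(x,\tau)=F\Big(\frac{\ln r}{\Lambda}\Big),\qquad r^2=(x-x_0)^2+c^2\min(\tau,0)^2 . \tag{15}
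$$

It vanishes at the initial time. For $0\le\tau\le1$ it is static and equal to one near $x_0$. For complex $\lambda$ with $|\lambda|<Y\Lambda$, the derivatives of $\lambda u$ of order $k=1,2,3$ are $O(r^{-k})$, and they vanish for $r<N^\varepsilon$. In particular $J=1+\lambda\,\partial_xu$ is uniformly close to one.

For real $\lambda$, the displaced ground state

$$
\Psi_\lambda(\tau)=\prod_jJ(x_j)^{1/2}\;\Psi\big(x_1+\lambda u(x_1,\tau),\dots,x_N+\lambda u(x_N,\tau)\big)
$$

is a unitary image of $\Psi$. A change of variables shows that it is an eigenvector, with eigenvalue $E_N$, of the form

$$
h_\lambda=T[J^{-2}]+V[J^{-1}]+\mathcal N\Big[\frac{(x+\lambda u)^2}{N^2}+W\Big]. \tag{16}
$$

Here $W=\partial_x(bJ^{-2})+b^2J^{-2}$ with $b=\partial_xJ/2J$, so that $W=O(r^{-3})$. Direct differentiation gives $\partial_\tau\Psi_\lambda=G_\lambda\Psi_\lambda$, where

$$
G_\lambda=\sum_j\Big[a(x_j)\,\partial_j+\tfrac12\,\partial_xa(x_j)\Big],\qquad a=\frac{\lambda\,\partial_\tau u}{J}.
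$$

Therefore

$$
\partial_\tau\Psi_\lambda=-(h_\lambda-E_N-G_\lambda)\Psi_\lambda,\qquad\Psi_\lambda(-N/c)=\Psi . \tag{17}
$$

Equation (17) also defines $\Psi_\lambda$ for complex $\lambda$. Let $Q$ be the form domain of $H$ and $Q'$ its dual. At fixed $N$, the forms $h_\lambda-E_N-G_\lambda$ are bounded on $Q$ uniformly in $\tau$. They are coercive up to a multiple of the $L^2$ norm, because $\mathrm{Re}\,J^{-2}\ge\frac12$, $\mathrm{Re}\,J^{-1}\ge0$ and $G_\lambda$ is of first order.

Under these conditions Lions' theorem [16] states that

$$
\Phi\mapsto\big(\partial_\tau\Phi+(h_\lambda-E_N-G_\lambda)\Phi,\ \Phi(-N/c)\big)
$$

is an isomorphism from $L^2(d\tau;Q)\cap H^1(d\tau;Q')$ onto $L^2(d\tau;Q')\times L^2$. For $\Phi$ in this space, $\partial_\tau\|\Phi\|^2=2\,\mathrm{Re}\langle\Phi,\partial_\tau\Phi\rangle$. The map is analytic in $\lambda$, and hence so are its inverse and $\Psi_\lambda$.

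For real $\lambda$ the solution is constant on $0\le\tau\le1$, so by analyticity it is constant there for all $\lambda$. Call this constant $\Phi_\lambda$. It is an analytic function of $\lambda$ with values in $Q$, and $h_\lambda\Phi_\lambda=E_N\Phi_\lambda$ for the static displacement.

It remains to estimate $\Phi_\lambda$ at $\lambda=iy$. With $s=y\,\partial_xu$,

$$
\mathrm{Re}\,J^{-2}=\frac{1-s^2}{(1+s^2)^2}\ge1-3s^2,\qquad
\mathrm{Re}\,J^{-1}\ge1-s^2,\qquad
\mathrm{Im}\,a=\frac{y\,\partial_\tau u}{1+s^2}.
$$

The generator contributes a current term,

$$
-\mathrm{Re}\langle\Phi,G_{iy}\Phi\rangle=\sum_j\int\mathrm{Im}\,a(x_j)\;\mathrm{Im}(\bar\Phi\,\partial_j\Phi).
$$

We absorb it into the kinetic energy by completing the square. This amounts to the gauge transformation

$$
\tilde\Phi=\Phi\,\exp\Big(i\sum_j\int_{x_0}^{x_j}\frac{\mathrm{Im}\,a}{2\,\mathrm{Re}\,J^{-2}}\,dx\Big),
$$

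and it leaves behind the potential $-(\mathrm{Im}\,a)^2/(4\,\mathrm{Re}\,J^{-2})$. We obtain

$$
\mathrm{Re}\langle\Phi,(h_{iy}-E_N-G_{iy})\Phi\rangle\ge D-T[3s^2]-V[s^2]-\mathcal N\Big[\frac{y^2(\partial_\tau u)^2}{4(1-s^2)}+\frac{y^2u^2}{N^2}+|W|\Big], \tag{18}
$$

with the right side evaluated in $\tilde\Phi$.

All weights in Eq. (18) are supported within $N^{1-\varepsilon}$ of $x_0$, so Eq. (14) applies. At each $\tau$ their starred integrals are $O(N^{-\varepsilon})$. The terms $CD$ therefore add up to less than $D/2$ for large $N$.

The starred weights exceed $3s^2$, $s^2$ and $y^2(\partial_\tau u)^2/4$, respectively, by at most

$$
\mathcal E(x,\tau)=Cr^{-3}\,1_{\{r\ge N^\varepsilon/2\}}+C\Lambda^2N^{-2}\,1_{\{r\le2N^{1-\varepsilon}\}} .
$$

The integral of $\mathcal E$ over $x$ and $\tau$ tends to zero. Thus

$$
\mathrm{Re}\langle\Phi,(h_{iy}-E_N-G_{iy})\Phi\rangle\ge\tfrac12D[\tilde\Phi]-\Gamma(\tau)\|\Phi\|^2, \tag{19}
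$$
$$
\Gamma(\tau)=y^2\int dx\Big[(3t+v+4\varepsilon)(\partial_xu)^2+\frac{n_0+\varepsilon}{4}(\partial_\tau u)^2\Big]+C\int\mathcal E\,dx .
$$

The choice of $c$ makes the leading quadratic form isotropic in the coordinates $(x,c\tau)$. Integrating over the half plane $\tau<0$ in polar coordinates gives

$$
\int_{\tau<0}\Gamma\,d\tau\le\big(1+O(\varepsilon)\big)\,\frac{\pi}{2}\sqrt{n_0(3t+v)}\;\frac{y^2}{\Lambda}+o(1)
=\big(1+O(\varepsilon)\big)\frac{k_F^2y^2}{\kappa\Lambda}+o(1).
$$

Since $D\ge0$, Eqs. (17) and (19) imply $\partial_\tau\|\Psi_{iy}\|^2\le2\Gamma\|\Psi_{iy}\|^2$. Hence

$$
\|\Phi_{iy}\|\le C\exp\Big[\big(1+O(\varepsilon)\big)\frac{k_F^2y^2}{\kappa\Lambda}\Big]. \tag{20}
$$

For the static displacement, $G_{iy}=0$, $\tilde\Phi=\Phi$ and $\Gamma=o(1)$, and the left side of Eq. (19) vanishes on $\Phi_{iy}$. So $D[\Phi_{iy}]\le\|\Phi_{iy}\|^2$.

Let $\varrho[\Phi_1,\Phi_2]$ be the matrix element of the density operator at $x_0$. The one-dimensional Sobolev inequality gives $\varrho[\Phi,\Phi]\le T[I_{x_0}]+2\mathcal N[I_{x_0}]$. With Eq. (13) it follows that

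$$
\varrho[\Phi_{iy},\Phi_{iy}]\le C\|\Phi_{iy}\|^2 . \tag{21}
$$

For real $\lambda$ we have $n(x_0+\lambda)=\varrho[\Phi_{\bar\lambda},\Phi_\lambda]$, because $u=1$ near $x_0$. The right side is analytic in the disc $|\lambda|<Y\Lambda$. The continuations from different $x_0$ agree on the real axis and therefore define a single analytic function. The Cauchy-Schwarz inequality and Eq. (21) give

$$
|n(x_0+iy)|\le C\,\|\Phi_{iy}\|\,\|\Phi_{-iy}\| .
$$

Together with Eq. (20) this proves Eq. (4), after renaming $\varepsilon$.

To obtain Eq. (5), take $q>0$ and cut the integral defining $\hat n(q)$ at $|x|=\delta N/2$. Shift the remaining contour to $\mathrm{Im}\,x=-y$, with $y=\kappa q\Lambda/4k_F^2$, choosing $Y$ large enough. The tails and the vertical segments are smaller than any power of $N$, since $\int n=N$ and $d\le N/\Lambda$. On the shifted line the Gaussian grows only by the bounded factor $e^{y^2/2d^2}$, since $d\ge\Lambda$. Therefore

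$$
|\hat n(q)|\le C\exp\Big[-qy+(1+\varepsilon)\frac{2k_F^2y^2}{\kappa\Lambda}\Big]=C\,N^{-(1-\varepsilon)\kappa q^2/8k_F^2}.
$$

As $\varepsilon$ is arbitrary and $\hat n(-q)=\overline{\hat n(q)}$, Eq. (5) follows.

In conclusion, the density oscillations of the trapped repulsive gas obey a Debye-Waller bound whose exponent is fixed by the equation of state, with no fitted parameter. At any finite $U/\sqrt{N\omega}$, the Wigner amplitude $A_2$ of Eq. (1) vanishes as a power of $N$. It equals one at $U=\infty$, so the limits $N\to\infty$ and $U/\sqrt{N\omega}\to\infty$ do not commute. The power is small at strong coupling: for $\kappa=0.55$, the factor $N^{1-2\kappa}$ drops by less than 20% between $N=10$ and $N=70$. This may explain why data for such particle numbers appear to collapse.

The result is an upper bound, and it concerns the continuum model away from the edge of the cloud. Luttinger liquid theory predicts the $4k_F$ exponent $2K_c$, and the gap to the proven $2\kappa$ is given by Eq. (7). It arises because the wave function is compressed without being allowed to relax. At $2k_F$ we prove only the exponent $\kappa/2$, compared with the predicted $(1+K_c)/2$, since a common displacement of both spin species does not probe spin fluctuations. Closing these gaps and proving matching lower bounds remain open problems.

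---

[1] Y.-a. Liao *et al.*, Nature **467**, 567 (2010); M. Boll *et al.*, Science **353**, 1257 (2016).

[2] S. A. Söffing, M. Bortz, and S. Eggert, Phys. Rev. A **84**, 021602(R) (2011), arXiv:1101.0543.

[3] Gao Xianlong, arXiv:1212.6081.

[4] M. Fabrizio and A. O. Gogolin, Phys. Rev. B **51**, 17827 (1995); R. Egger and H. Grabert, Phys. Rev. Lett. **75**, 3505 (1995), and arXiv:cond-mat/9604026.

[5] S. N. Artemenko, Gao Xianlong, and W. Wonneberger, arXiv:cond-mat/0306597; Y. Brun and J. Dubail, SciPost Phys. **4**, 037 (2018).

[6] G. Benfatto, P. Falco, and V. Mastropietro, Commun. Math. Phys. **330**, 153 (2014).

[7] L. Pitaevskii and S. Stringari, J. Low Temp. Phys. **85**, 377 (1991); T. Momoi, J. Stat. Phys. **85**, 193 (1996).

[8] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[9] T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).

[10] E. Balslev and J. M. Combes, Commun. Math. Phys. **22**, 280 (1971); W. Hunziker, Ann. Inst. H. Poincaré Phys. Théor. **45**, 339 (1986).

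[11] D. W. Robinson, *The Thermodynamic Pressure in Quantum Statistical Mechanics* (Springer, 1971).

[12] M. Gaudin, Phys. Lett. A **24**, 55 (1967); C. N. Yang, Phys. Rev. Lett. **19**, 1312 (1967); X.-W. Guan, M. T. Batchelor, and C. Lee, Rev. Mod. Phys. **85**, 1633 (2013).

[13] J. Agerskov, R. Reuvers, and J. P. Solovej, arXiv:2509.00536.

[14] See, e.g., M. Lewin, J. Funct. Anal. **260**, 3535 (2011).

[15] E. H. Lieb and B. Simon, Adv. Math. **23**, 22 (1977).

[16] R. Dautray and J.-L. Lions, *Mathematical Analysis and Numerical Methods for Science and Technology*, Vol. 5 (Springer, 1992), Chap. XVIII.
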